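\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ccc}{\mathbf c}
\newcommand{\hhh}{\mathbf h}
\newcommand{\PP}{\mathcal P}
\newcommand{\zC}{\mathbb C}
\newcommand{\zR}{\mathbb R}
\newcommand{\zT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\pol}[1]{\overset{\vee}{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A gap for the polarization constant]{The polarization constant of complex spaces with unconditional structure is $e$ or at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization constant $\ccc(X)\in[1,e]$ of a Banach space $X$ is the exponential growth rate of the largest ratio between the norm of a symmetric $k$-linear form on $X$ and the norm of its polynomial. We prove that if $X$ is a complex space with the Gordon--Lewis property (for instance, a space with an unconditional basis or a Banach lattice, with any equivalent norm), then either $\ccc(X)\le 2$ or $\ccc(X)=e$. The first case occurs exactly when $X^*$ has finite cotype. The set of polarization constants of these spaces is $[1,2]\cup\{e\}$.

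A gap is also present in the real setting, where $2$ is replaced by $2.5337\ldots$

We also describe the effect of renorming. Every complex space of trivial type has an equivalent norm with constant at least $2$, and the constants of the equivalent norms on an infinite dimensional $C^*$-algebra form precisely the interval $[1,2]$.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial and its symmetric multilinear form determine each other, but their norms can be far apart. Let $X$ be a nonzero real or complex Banach space with closed unit ball $B_X$. We write $\PP(^kX)$ for the space of continuous scalar $k$-homogeneous polynomials on $X$, normed by the supremum over $B_X$. For $P\in\PP(^kX)$, we denote by $\pol P$ the symmetric $k$-linear form with $\pol P(x,\dots,x)=P(x)$. Following \cite[Definition 1.40]{Din}, the \emph{$k$-polarization constant} and the \emph{polarization constant} of $X$ are
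$$
\ccc(k,X):=\sup\{\Vert\pol P\Vert: P\in\PP(^kX),\ \Vert P\Vert\le1\},\qquad
\ccc(X):=\limsup_{k\to\infty}\ccc(k,X)^{1/k}.
$$
The polarization formula gives $\ccc(k,X)\le k^k/k!$, and hence $1\le\ccc(X)\le e$.

The value $e$ is taken by $\ell_1$. Hilbert spaces take the value $1$ by a theorem of Banach \cite{Ban}, and Dimant, Galicer and Rodr\'iguez \cite{DGR} proved that all finite dimensional complex spaces do so as well. An estimate of Harris \cite{H75} gives $\ccc(\ell_\infty)\le e/2$ for complex scalars; see \cite{CS} for bounds on $L_p$-spaces. Sarantopoulos \cite{Sar} showed that a complex space with $\ccc(k,X)=k^k/k!$ contains almost isometric copies of $\ell_1^k$. These results leave two basic questions: which numbers are polarization constants, and which geometric feature of $X$ is responsible for the worst behavior? We know of no earlier example of a complex space whose constant was shown to lie strictly between $1$ and $e$.

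We answer both questions for spaces with unconditional structure, understood in a weak sense. Recall that $X$ has the \emph{Gordon--Lewis property} if every absolutely summing operator from $X$ to $\ell_2$ factors through an $L_1$-space. This is an isomorphic property. It holds for spaces with an unconditional basis, for Banach lattices and their complemented subspaces and, more generally, for spaces with local unconditional structure (see \cite{GL} and \cite[Chapter 17]{DJT}). Our main result is that the possible values have a gap.

\begin{thm}\label{main}
Let $X$ be a complex Banach space with the Gordon--Lewis property.
\begin{enumerate}
\item If $X^*$ has finite cotype, then $\ccc(X)\le2$.
\item Otherwise $\ccc(k,X)=k^k/k!$ for every $k$, and so $\ccc(X)=e$.
\end{enumerate}
Moreover, the set of polarization constants of these spaces is exactly
$$[1,2]\cup\{e\}.$$
\end{thm}

Item (2) follows readily from the Maurey--Pisier theorem. The point of (1) is that the bound depends neither on the cotype of $X^*$ nor on any of the isomorphic constants involved. For example, it holds for all equivalent norms on $c_0$, however large their distortion.

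The number $2$ is also forced by geometry. A space has \emph{trivial type} if it has no type $p>1$.

\begin{thm}\label{type}
Every complex Banach space of trivial type is isomorphic to a space $Y$ such that $\ccc(k,Y)\ge2^{k-1}$ for every $k$.
\end{thm}

Thus the bound in Theorem \ref{main}\,(1) is attained within the isomorphism class of each space of trivial type to which it applies. Our method also works for noncommutative spaces such as $\mathcal L(\ell_2)$, which fail the Gordon--Lewis property. Here complex convexity, recalled in Section \ref{upper}, takes the place of unconditionality.

\begin{thm}\label{algebras}
Let $X$ be a complex Banach space.
\begin{enumerate}
\item If $X^*$ has an equivalent uniformly PL-convex norm, then $\ccc(X)\le2$.
\item If $X$ is an infinite dimensional $C^*$-algebra, then
$$\{\ccc(Y): Y\text{ is isomorphic to }X\}=[1,2].$$
\end{enumerate}
\end{thm}

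In particular, the equality $\ccc(X)=1$ is not preserved by isomorphisms of complex spaces. We do not know whether the gap persists for all Banach spaces; see Remark \ref{disc}.

The upper bounds are proved in Section \ref{upper}. There we also give applications to radii of convergence and nuclear norms, and we obtain a gap for real spaces. Section \ref{lower} contains the proof of Theorem \ref{type}. In Section \ref{values} we show that every number in $[1,2]$ occurs, which completes the proofs of Theorems \ref{main} and \ref{algebras}. For type, cotype and summing operators we refer to \cite{DJT}.

\section{Spaces with unconditional structure}\label{upper}

Scalars are complex except in Subsection \ref{real}. Writing $\partial_x$ for the derivative in the direction $x$, we have
$$k!\,\pol P(x_1,\dots,x_k)=\partial_{x_1}\cdots\partial_{x_k}P.$$
Cauchy's estimate removes each of these derivatives at the price of a factor $e$. We will see that the price drops to $2+\varepsilon$ if we may also move along a real plane $\{\zeta x_j+\overline\zeta y_j:\zeta\in\zC\}$. The vector $y_j$ is at our disposal, and the geometry of $X$ is used only to choose it so that the sum of these extra moves has norm $o(k)$.

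The first step rests on Bernstein's inequality \cite[Chapter 11]{Boas}: an entire function with $|f(t)|\le e^{\sigma|\im t|}$ satisfies $|f'(0)|\le\sigma$. It is modeled on the use of this inequality to compute the norm of Hermitian elements in Banach algebras \cite{Bro,Sin}. For $z\in\zC$ we put $|z|_1:=|\re z|+|\im z|$.

\begin{lem}\label{bernstein}
For every $\varepsilon>0$ there is $M=M(\varepsilon)>0$ such that every entire function $\Psi(s,t)$ on $\zC^2$ satisfies
$$
|\partial_s\Psi(0,0)|\le(2+\varepsilon)\max_{|z|,|\zeta|\le M}e^{-|z|_1}\,|\Psi(z+\zeta,\overline\zeta)|.
$$
\end{lem}

\begin{proof}
Suppose not. The map $(z,\zeta)\mapsto(z+\zeta,\overline\zeta)$ is a real linear automorphism of $\zC^2$, so the maximum vanishes only for $\Psi=0$. Hence, for each integer $M\ge1$, there is $\Psi_M$ for which the maximum equals $1$ and $|\partial_s\Psi_M(0,0)|>2+\varepsilon$. This sequence is bounded on compact sets. By Montel's theorem, a subsequence converges to an entire function $\Psi$ with
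$$
|\Psi(s,t)|\le e^{|s-\overline t|_1}\quad\text{on }\zC^2,\qquad |\partial_s\Psi(0,0)|\ge2+\varepsilon.
$$
Both $|\Psi(t,t)|$ and $|\Psi(it,-it)|$ are bounded by $e^{2|\im t|}$. Bernstein's inequality gives $|\partial_s\Psi(0,0)\pm\partial_t\Psi(0,0)|\le2$. Therefore $|\partial_s\Psi(0,0)|\le2$, a contradiction.
\end{proof}

We now introduce a parameter which measures the extra moves. Let $\Gamma=\{1,i,-1,-i\}$. We denote by $V_k(X)$ the space of functions $v:\Gamma^k\to X$ of the form
$$
v(g)=\sum_{j=1}^k\overline{g_j}\,y_j(g_1,\dots,g_{j-1}),
$$
where $y_1\in X$ and the functions $y_j:\Gamma^{j-1}\to X$ are arbitrary. Set
$$
\hhh(k,X):=\sup_{x_1,\dots,x_k\in B_X}\ \inf_{v\in V_k(X)}\ \max_{g\in\Gamma^k}\Big\Vert\sum_{j=1}^kg_jx_j+v(g)\Big\Vert.
$$
The next estimate requires no hypothesis on the space.

\begin{prop}\label{key}
Let $\varepsilon>0$ and $M=M(\varepsilon)$. Let $X$ be a complex Banach space, $P\in\PP(^kX)$, $x_1,\dots,x_k\in B_X$ and $\eta>\hhh(k,X)$. Then there are $z_1,\dots,z_k\in\zC$ and $b\in X$ with $\Vert b\Vert\le2M\eta$ such that
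\begin{equation}\label{pointwise}
k!\,|\pol P(x_1,\dots,x_k)|\le(2+\varepsilon)^k\,e^{-\sum_j|z_j|_1}\,\Big|P\Big(\sum_{j=1}^kz_jx_j+b\Big)\Big|.
\end{equation}
In particular,
\begin{equation}\label{general}
\ccc(k,X)\le(2+\varepsilon)^k\,e^{2M\hhh(k,X)},
\end{equation}
and $\ccc(X)\le2$ whenever $\hhh(k,X)=o(k)$.
\end{prop}

\begin{proof}
Choose functions $y_j$ such that
$$h(g):=\sum_{j=1}^k\big(g_jx_j+\overline{g_j}\,y_j(g_1,\dots,g_{j-1})\big)$$
has norm at most $\eta$ for all $g\in\Gamma^k$. For $|\zeta|\le M$, the weights
$$p_\zeta(\gamma)=\frac14\Big(1+\frac{\re(\zeta\overline\gamma)}{M}\Big),\qquad\gamma\in\Gamma,$$
define a probability on $\Gamma$ with mean $\zeta/(2M)$. Averaging $2Mh$ with respect to $p_{\zeta_1}\otimes\dots\otimes p_{\zeta_k}$, we get
\begin{equation}\label{moves}
\Big\Vert\sum_{j=1}^k\big(\zeta_jx_j+\overline{\zeta_j}\,\widetilde y_j(\zeta_1,\dots,\zeta_{j-1})\big)\Big\Vert\le2M\eta\qquad\text{for all }|\zeta_1|,\dots,|\zeta_k|\le M,
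\end{equation}
where $\widetilde y_j$ is the corresponding average of $y_j$.

Put $P_k=P$ and $P_{j-1}=\partial_{x_j}P_j$, so that $P_0$ is the constant $k!\,\pol P(x_1,\dots,x_k)$. We choose $z_j$, $\zeta_j$ and points $a_j\in X$ recursively, starting from $a_0=0$. Once the first $j-1$ choices are made, the vector $u_j=\widetilde y_j(\zeta_1,\dots,\zeta_{j-1})$ is determined. Apply Lemma \ref{bernstein} to
$$\Psi(s,t)=P_j(a_{j-1}+sx_j+tu_j).$$
Since $\partial_s\Psi(0,0)=P_{j-1}(a_{j-1})$, we find $z_j,\zeta_j$ of modulus at most $M$ such that
$$
|P_{j-1}(a_{j-1})|\le(2+\varepsilon)e^{-|z_j|_1}|P_j(a_j)|,\qquad a_j:=a_{j-1}+(z_j+\zeta_j)x_j+\overline{\zeta_j}u_j.
$$
Chaining these $k$ inequalities gives \eqref{pointwise} with $b=\sum_j(\zeta_jx_j+\overline{\zeta_j}u_j)$, and $\Vert b\Vert\le2M\eta$ by \eqref{moves}.

Finally, $|P(a_k)|\le\Vert P\Vert\,\Vert a_k\Vert^k\le k!\,\Vert P\Vert\,e^{\Vert a_k\Vert}$ and $\Vert a_k\Vert\le\sum_j|z_j|_1+2M\eta$. Letting $\eta$ decrease to $\hhh(k,X)$ we obtain \eqref{general}. The last assertion follows because $M$ does not depend on $k$.
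\end{proof}

We estimate $\hhh(k,X)$ by duality. Let $\EE$ denote the uniform average over $\Gamma^k$. Call a function $\phi:\Gamma^k\to X^*$ \emph{admissible} if $\EE\Vert\phi\Vert\le1$ and
\begin{equation}\label{admissible}
\EE\big[\overline{g_j}\,f(g_1,\dots,g_{j-1})\,\phi(g)\big]=0\qquad\text{for all $j\le k$ and all }f:\Gamma^{j-1}\to\zC.
\end{equation}
Write $\phi_j:=\EE[g_j\phi(g)]$. Under the pairing $\EE[\phi(g)(v(g))]$, the admissible functions are the functionals of norm at most one on $\ell_\infty(\Gamma^k;X)$ which annihilate $V_k(X)$. The Hahn--Banach theorem therefore gives
\begin{equation}\label{dual}
\hhh(k,X)=\sup\Big\{\sum_{j=1}^k\Vert\phi_j\Vert:\ \phi\text{ admissible}\Big\}.
\end{equation}

The following lemma is a discrete version of Paley's inequality for lacunary coefficients. The recursive proof is in the spirit of Fournier \cite{Fou}.

\begin{lem}\label{paley}
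If $\phi$ is admissible, the operator $U:X\to\ell_2^k$ given by $Ux=(\phi_j(x))_{j=1}^k$ has absolutely summing norm $\pi_1(U)\le2$.
\end{lem}

\begin{proof}
Take a unit vector $\alpha\in\ell_2^k$. Define scalar functions on $\Gamma^k$ by $s_0=0$ and
$$s_j=s_{j-1}+\alpha_jg_j-\overline{\alpha_j}\,\overline{g_j}\,\theta_{j-1}^2,$$
where $\theta_{j-1}=s_{j-1}/|s_{j-1}|$, with $\theta_{j-1}=1$ at the zeros of $s_{j-1}$. Then
$$\overline{\theta_{j-1}}\,s_j=|s_{j-1}|+2i\im\big(\alpha_jg_j\overline{\theta_{j-1}}\big).$$
Hence $|s_j|^2\le|s_{j-1}|^2+4|\alpha_j|^2$, and so $|s_k|\le2$. As $\theta_{j-1}$ depends only on $g_1,\dots,g_{j-1}$, condition \eqref{admissible} yields
$$\Big|\sum_{j=1}^k\alpha_j\phi_j(x)\Big|=\big|\EE[s_k(g)\,\phi(g)(x)]\big|\le2\,\EE|\phi(g)(x)|.$$
Thus $\Vert Ux\Vert\le2\,\EE|\phi(g)(x)|$ for all $x\in X$, which implies $\pi_1(U)\le2\,\EE\Vert\phi\Vert\le2$.
\end{proof}

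Playing Paley's inequality against factorization through $L_1$ is the idea behind Pe{\l}czy\'nski's proof that the disc algebra has no local unconditional structure \cite{Pel}. We use it as follows.

\begin{prop}\label{GLprop}
If $X$ has the Gordon--Lewis property and $X^*$ has cotype $q\in[2,\infty)$, then $\hhh(k,X)=O(k^{1-1/r})$ for every $r\in(q,\infty)$.
\end{prop}

\begin{proof}
Let $\phi$ be admissible and let $U$ be as in Lemma \ref{paley}. By the closed graph theorem, the Gordon--Lewis property holds with a uniform constant. So $U=BA$ for some operators $A:X\to L_1(\nu)$ and $B:L_1(\nu)\to\ell_2^k$ with $\Vert A\Vert\le C_1$ and $\Vert B\Vert\le1$, where $C_1$ depends only on $X$. Then $\phi_j=A^*B^*e_j$, where $(e_j)$ is the canonical basis.

By a theorem of Maurey \cite[Theorem 11.14]{DJT}, every operator $T$ from a $C(K)$-space into $X^*$ is $r$-summing, with $\pi_r(T)\le C_2\Vert T\Vert$ and $C_2$ depending only on $X$ and $r$. This applies to $A^*$, because $L_1(\nu)^*$ is isometric to a $C(K)$-space. The sequence $(B^*e_j)$ has weak $\ell_2$-norm at most one, hence also weak $\ell_r$-norm at most one. Therefore
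$$\sum_{j=1}^k\Vert\phi_j\Vert\le k^{1-1/r}\Big(\sum_{j=1}^k\Vert\phi_j\Vert^r\Big)^{1/r}\le C_1C_2\,k^{1-1/r},$$
and we conclude by \eqref{dual}.
\end{proof}

\begin{proof}[Proof of items (1) and (2) of Theorem \ref{main}]
Item (1) follows from Propositions \ref{key} and \ref{GLprop}.

Suppose that $X^*$ has no finite cotype. By the Maurey--Pisier theorem \cite[Chapter 14]{DJT}, for all $k$ and $\varepsilon>0$ there are $\varphi_1,\dots,\varphi_k\in X^*$ such that
$$\max_j|\alpha_j|\le\Big\Vert\sum_{j=1}^k\alpha_j\varphi_j\Big\Vert\le(1+\varepsilon)\max_j|\alpha_j|$$
for all scalars $\alpha_j$. The operator $Q=(\varphi_1,\dots,\varphi_k):X\to\ell_1^k$ has norm at most $1+\varepsilon$ and, by separation, the closure of $Q(B_X)$ contains $B_{\ell_1^k}$. Let $P=\varphi_1\cdots\varphi_k$. The arithmetic-geometric mean inequality gives $\Vert P\Vert\le(1+\varepsilon)^kk^{-k}$. Taking $x_j\in B_X$ with $Qx_j$ close to $e_j$ gives $\Vert\pol P\Vert\ge1/k!$. As $\varepsilon$ is arbitrary, $\ccc(k,X)=k^k/k!$.
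\end{proof}

A complex norm $|\cdot|$ is \emph{uniformly PL-convex} \cite{DGT} if for each $\varepsilon>0$ there is $\delta>0$ such that
$$\int_\zT|\varphi+\lambda\psi|\,d\lambda\ge1+\delta\qquad\text{whenever }|\varphi|=1\text{ and }|\psi|=\varepsilon.$$
Here and below, integrals over tori are taken with respect to normalized Haar measure. The argument for these norms uses the analytic martingales of \cite{DGT}.

\begin{proof}[Proof of item (1) of Theorem \ref{algebras}]
Let $|\cdot|$ be a uniformly PL-convex norm on $X^*$ with $\Vert\cdot\Vert\le|\cdot|\le D\Vert\cdot\Vert$. Given $\varepsilon>0$, take $\delta$ as above and $K=\max\{1,\varepsilon/\delta\}$. Then
\begin{equation}\label{PL}
|\psi|\le\varepsilon|\varphi|+K\Big(\int_\zT|\varphi+\lambda\psi|\,d\lambda-|\varphi|\Big)\qquad\text{for all }\varphi,\psi\in X^*.
\end{equation}
Indeed, the term in parentheses is nonnegative, and the inequality is clear if $\varphi=0$ or $|\psi|\le\varepsilon|\varphi|$. In the remaining case we may assume $|\varphi|=1$. That term is a convex function of $\psi$ vanishing at $0$, so it is at least $\delta|\psi|/\varepsilon$.

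Let $\phi$ be admissible. For $\lambda\in\zT^k$ and $0\le j\le k$ define
$$f_j(\lambda)=\EE\Big[\phi(g)\prod_{l\le j}\big(1+\re(\lambda_lg_l)\big)\Big].$$
The products are nonnegative and have integral one in $\lambda$, so $\int|f_j|\le D$. By \eqref{admissible},
$$f_j(\lambda)-f_{j-1}(\lambda)=\lambda_j\psi_j(\lambda),\qquad\psi_j(\lambda):=\frac12\,\EE\Big[g_j\,\phi(g)\prod_{l<j}\big(1+\re(\lambda_lg_l)\big)\Big].$$
Both $f_{j-1}$ and $\psi_j$ depend only on $\lambda_1,\dots,\lambda_{j-1}$, and $\int\psi_j=\phi_j/2$. We apply \eqref{PL} to the pair $f_{j-1},\psi_j$, integrate and sum:
$$
\frac12\sum_{j=1}^k\Vert\phi_j\Vert\le\sum_{j=1}^k\int|\psi_j|\le\varepsilon Dk+K\sum_{j=1}^k\Big(\int|f_j|-\int|f_{j-1}|\Big)\le D(\varepsilon k+K).
$$
By \eqref{dual} we have $\hhh(k,X)=o(k)$, and Proposition \ref{key} applies.
\end{proof}

\subsection{Consequences}

Theorem \ref{main} shows that any improvement of the classical polarization inequality in one degree forces an exponential improvement in all large degrees, and in all equivalent norms.

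\begin{cor}
For a complex Banach space $X$ with the Gordon--Lewis property, the following are equivalent.
\begin{enumerate}
\item $\ccc(k,X)<k^k/k!$ for some $k$.
\item $X^*$ has finite cotype.
\item $\ccc(Y)\le2$ for every space $Y$ isomorphic to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem \ref{main}\,(2). The hypotheses of Theorem \ref{main}\,(1) are isomorphic invariants, which gives (2)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(1) holds because $2<e$.
\end{proof}

Let $f=\sum_kP_k$ be a power series on $X$ with values in a normed space. Its radius of uniform convergence is $R(f)=1/\limsup_k\Vert P_k\Vert^{1/k}$, and $R_{\mathrm{mult}}(f)$ is defined in the same way with $\pol P_k$ in place of $P_k$. It is shown in \cite[Proposition 2.3]{DGR} that $\ccc(X)$ is the best constant in the inequality $R(f)\le C\,R_{\mathrm{mult}}(f)$. Also, by \cite[Theorem 4.1 and Remark 4.2]{DGR}, the nuclear polynomial norm of a product of $k$ norm one functionals on $X$ is at most $\ccc(k,X^*)$. The Gordon--Lewis property passes to the dual and cotype passes to the bidual \cite{DJT}, so Theorem \ref{main} gives the following.

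\begin{cor}
Let $X$ be a complex Banach space with the Gordon--Lewis property.
\begin{enumerate}
\item If $X^*$ has finite cotype, then $R(f)\le2R_{\mathrm{mult}}(f)$ for every power series $f$ on $X$.
\item If $X$ has finite cotype and $\varepsilon>0$, then for all large $k$ and all $\varphi_1,\dots,\varphi_k\in X^*$,
$$\Vert\varphi_1\cdots\varphi_k\Vert_{\PP_N(^kX)}\le(2+\varepsilon)^k\,\Vert\varphi_1\Vert\cdots\Vert\varphi_k\Vert.$$
\end{enumerate}
\end{cor}

\subsection{Real case}\label{real}

For real scalars, values between $1$ and $e$ already occur in dimension two \cite[Proposition 2.6]{DGR}. Mu\~noz-Fern\'andez and Rodr\'iguez-Vidanes \cite{MR} recently proved that finite dimensional real spaces have constant at most $4/\pi$, and that $\ccc(\ell_1^2(\zR))$ equals
$$\kappa:=\frac{e^{2G/\pi}}{\sqrt2}=1.2668\ldots,$$
where $G$ is Catalan's constant. Since $2\kappa=2.5337\ldots<e$, the next result gives a gap over the reals too.

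\begin{thm}\label{realthm}
Let $X$ be a real Banach space with the Gordon--Lewis property. If $X^*$ has finite cotype, then $\ccc(X)\le2\kappa$. Otherwise $\ccc(X)=e$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{main}\,(2) is valid for real scalars, so assume that $X^*$ has finite cotype. Let $\widetilde X=X\oplus iX$ with the complex norm $\Vert u+iv\Vert=\sup_t\Vert u\cos t+v\sin t\Vert$. Its dual is real isomorphic to $X^*\oplus X^*$ and thus has finite cotype. It also has the Gordon--Lewis property: we restrict an absolutely summing operator to $X$, factor the restriction through a real $L_1$-space, and complexify. By Proposition \ref{GLprop}, $\hhh(k,\widetilde X)=o(k)$.

Let $P\in\PP(^kX)$ have norm one, and let $\widetilde P$ be its complex extension. We need the estimate
\begin{equation}\label{complexify}
|\widetilde P(u+iv)|\le\kappa^k(\Vert u\Vert+\Vert v\Vert)^k,\qquad u,v\in X.
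\end{equation}
This follows from \cite{MR}; here is a short proof. Poisson's inequality in the upper half-plane, applied to the polynomial $t\mapsto\widetilde P(u+tv)$, gives $\log|\widetilde P(u+iv)|\le k\,I(\Vert u\Vert,\Vert v\Vert)$, where
$$I(\alpha,\beta)=\frac2\pi\int_0^\infty\frac{\log(\alpha+\beta t)}{1+t^2}\,dt.$$
The function $I$ is concave, and the substitution $t\mapsto1/t$ shows that it is symmetric. Using $\int_0^\infty\frac{\log(1+t)}{1+t^2}\,dt=\frac\pi4\log2+G$, we get
$$I(\alpha,\beta)\le I\Big(\frac{\alpha+\beta}2,\frac{\alpha+\beta}2\Big)=\log\big(\kappa(\alpha+\beta)\big),$$
which proves \eqref{complexify}.

Now apply \eqref{pointwise} to $\widetilde P$ and $x_1,\dots,x_k\in B_X$, and write $\sum_jz_jx_j+b=u+iv$. Then $\Vert u\Vert+\Vert v\Vert\le\sum_j|z_j|_1+2\Vert b\Vert$, while $|\widetilde P(u+iv)|\le\kappa^kk!\,e^{\Vert u\Vert+\Vert v\Vert}$ by \eqref{complexify}. Hence
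$$\ccc(k,X)\le\kappa^k(2+\varepsilon)^k\,e^{4M\hhh(k,\widetilde X)},$$
and the result follows.
\end{proof}

Taking real parts of polynomials in Theorem \ref{type}, applied to $c_0$, shows that $2\kappa$ cannot be replaced by a number smaller than $2$. We have not determined the optimal value.

\section{Type and equivalent norms}\label{lower}

Our lower bounds come from the numerical radius
$$w(T)=\sup\{|\langle T\xi,\xi\rangle|:\Vert\xi\Vert=1\}$$
of operators on a complex Hilbert space. It is a norm with $w(T)\le\Vert T\Vert\le2w(T)$, and it satisfies Berger's power inequality $w(T^k)\le w(T)^k$ (see \cite{Pea}). A product of distinct commuting operators can be much larger than this inequality suggests, as the following example shows.

For $S\subset\{1,\dots,k\}$ let $g_S=\prod_{j\in S}g_j$. These functions are orthonormal in $L_2(\Gamma^k)$, and we call their span $\mathcal H_k$. For $f\in\ell_\infty(\Gamma^k)$, let $\Phi_k(f)$ be the compression to $\mathcal H_k$ of multiplication by $f$. Then $\Phi_k:\ell_\infty(\Gamma^k)\to\mathcal L(\mathcal H_k)$ is a linear contraction. Put $N_j=\Phi_k(g_j)$ and
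$$Q_k(T)=\langle T^kg_\emptyset,g_{\{1,\dots,k\}}\rangle,\qquad T\in\mathcal L(\mathcal H_k).$$

\begin{lem}\label{nilpotent}
We have $\Vert N_j\Vert=1$ and $w(N_j)=1/2$. Moreover,
$$|Q_k(T)|\le2\,w(T)^k\qquad\text{and}\qquad\pol Q_k(N_1,\dots,N_k)=1.$$
\end{lem}

\begin{proof}
If $j\notin S$, then $N_jg_S=g_{S\cup\{j\}}$. If $j\in S$, the character $g_j^2g_{S\setminus\{j\}}$ is orthogonal to $\mathcal H_k$, so $N_jg_S=0$. Thus $N_j$ is an orthogonal sum of copies of $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, which has norm $1$ and numerical radius $1/2$. The $N_j$ commute and their product sends $g_\emptyset$ to $g_{\{1,\dots,k\}}$, whence $\pol Q_k(N_1,\dots,N_k)=1$. Finally, $|Q_k(T)|\le\Vert T^k\Vert\le2w(T^k)\le2w(T)^k$.
\end{proof}

To prove Theorem \ref{type} we place all these examples in a single space, in such a way that they do not interfere with each other.

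\begin{proof}[Proof of Theorem \ref{type}]
Let $X$ have trivial type. We construct, by induction on $k$, vectors $x_{k,1},\dots,x_{k,k}\in B_X$ and operators $S_k:X\to\ell_\infty(\Gamma^k)$ such that
\begin{equation}\label{biorthogonal}
\Vert S_k\Vert\le6,\qquad S_kx_{k,j}=g_j,\qquad S_kx_{l,j}=0\ \text{ for }l\ne k.
\end{equation}
Assume that the first $k-1$ steps are done, and let $E$ be the span of the vectors chosen so far. Take finitely many norm one functionals which $2$-norm $E$. Let $Z$ be the intersection of their kernels with the kernels of $S_1,\dots,S_{k-1}$. For $x\in E$ and $z\in Z$ we have $\Vert x\Vert\le2\Vert x+z\Vert$, and therefore $\Vert z\Vert\le3\Vert x+z\Vert$.

Since $Z$ has finite codimension, it has trivial type. By Pisier's theorem \cite[Chapter 13]{DJT} it contains almost isometric copies of $\ell_1^k$. Choose $x_{k,1},\dots,x_{k,k}\in B_Z$ with $\sum_j|\alpha_j|\le2\Vert\sum_j\alpha_jx_{k,j}\Vert$ for all scalars $\alpha_j$. The map
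$$x+\sum_{j=1}^k\alpha_jx_{k,j}\longmapsto\sum_{j=1}^k\alpha_jg_j\qquad(x\in E)$$
is well defined and has norm at most $6$. Applying the Hahn--Banach theorem to each coordinate, we extend it to an operator $S_k$ on $X$ of the same norm. This completes the induction.

Let $T_k=\Phi_kS_k$, and let $Y$ be the space $X$ with the norm
$$\Vert x\Vert_Y=\max\Big\{\Vert x\Vert,\ 2\sup_kw(T_kx)\Big\}.$$
Then $\Vert x\Vert\le\Vert x\Vert_Y\le12\Vert x\Vert$. By \eqref{biorthogonal} and Lemma \ref{nilpotent}, $\Vert x_{k,j}\Vert_Y=1$. The polynomial $P=Q_k\circ T_k$ satisfies
$$|P(x)|\le2^{1-k}\Vert x\Vert_Y^k\qquad\text{and}\qquad\pol P(x_{k,1},\dots,x_{k,k})=1.$$
Hence $\ccc(k,Y)\ge2^{k-1}$.
\end{proof}

\section{The range of the polarization constant}\label{values}

If $d$ denotes the Banach--Mazur distance, the definitions give at once
\begin{equation}\label{distance}
\ccc(Y)\le d(X,Y)\,\ccc(X).
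\end{equation}
So the polarization constant varies continuously along a segment of equivalent norms. To obtain the whole interval $[1,2]$, it remains to find its left endpoint. We do this with a M\"obius transformation, a tool introduced in this context by Harris \cite{H75}.

\begin{lem}\label{endpoint}
If $A$ is a $C^*$-algebra with its $C^*$-norm, then $\ccc(A)=1$.
\end{lem}

\begin{proof}
Homogeneous polynomials extend to the bidual with the same norm \cite{DG}, so $\ccc(k,A)\le\ccc(k,A^{**})$. We may thus assume that $A$ is unital. Fix $\rho>\ccc(A)$ and $C\ge1$ with $\ccc(j,A)\le C\rho^j$ for all $j$. Fix also $0<r<3/(4\rho+2)$. Consider the scalar functions
$$m(t)=\frac{t+1/2}{1+t/2},\qquad\beta(t)=\frac{4t}{3-2t}=\sum_{l\ge1}\beta_lt^l.$$
They satisfy $m(\beta(t))=\frac12+t$, $\beta_l>0$ and $\rho\beta(r)<1$.

Let $P\in\PP(^kA)$ with $\Vert P\Vert\le1$, and let $u\in A$ be unitary. By von Neumann's inequality, the holomorphic function $x\mapsto P(u\,m(x))$ is bounded by one on the open unit ball. Its homogeneous parts $F_j$ therefore satisfy $\Vert F_j\Vert\le1$ and $\Vert\pol F_j\Vert\le C\rho^j$. For small $x$ we have $P(\frac12u+ux)=\sum_jF_j(\beta(x))$. Thus, for $n\ge1$, the $n$-homogeneous part of this function is
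$$R_n(x)=\sum_{j=1}^n\ \sum_{l_1+\dots+l_j=n}\beta_{l_1}\cdots\beta_{l_j}\,\pol F_j(x^{l_1},\dots,x^{l_j}),$$
with powers taken in $A$. Each map $x\mapsto\pol F_j(x^{l_1},\dots,x^{l_j})$ is the diagonal of an $n$-linear form of norm at most $C\rho^j$, and symmetrization does not increase norms. Consequently,
$$\Vert\pol R_n\Vert\,r^n\le C\sum_{j\ge1}\big(\rho\beta(r)\big)^j=:C'.$$
On the other hand, the binomial formula gives, for $1\le n<k$,
$$\pol R_n(x_1,\dots,x_n)=\binom kn2^{n-k}\,\pol P(u,\dots,u,ux_1,\dots,ux_n).$$
Since $uB_A=B_A$, it follows that
\begin{equation}\label{unitary}
|\pol P(u,\dots,u,x_1,\dots,x_n)|\le C'\,2^{k-n}r^{-n}\binom kn^{-1}\qquad\text{for }x_1,\dots,x_n\in B_A.
\end{equation}

This inequality extends from unitaries to all $u\in B_A$ by the maximum principle. Indeed, if $\Vert a\Vert<1$, the function
$$\lambda\longmapsto(1-aa^*)^{-1/2}(\lambda+a)(1+\lambda a^*)^{-1}(1-a^*a)^{1/2}$$
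is holomorphic near the closed unit disc, is unitary on $\zT$, and equals $a$ at the origin \cite{H72}. We can therefore polarize \eqref{unitary} in the variable $u$, obtaining
$$\ccc(k,A)\le CC'\,(2\rho)^{k-n}r^{-n}\binom kn^{-1}.$$
Take $n=\lfloor k/2\rfloor$ and let $k\to\infty$. This gives $\ccc(A)^2\le\rho/(2r)$. Letting $r\to3/(4\rho+2)$ and then $\rho\to\ccc(A)$, we arrive at
$$\ccc(A)^2\le\ccc(A)\,\frac{2\ccc(A)+1}3,$$
that is, $\ccc(A)\le1$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{algebras}]
Let $X$ be an infinite dimensional $C^*$-algebra. By a theorem of Haagerup (see \cite[Section 4]{DGT}), the dual of a $C^*$-algebra is uniformly PL-convex. Item (1) of Theorem \ref{algebras} then shows that every space isomorphic to $X$ has constant at most $2$.

Since $X$ contains a copy of $c_0$, it has trivial type. Let $\Vert\cdot\Vert_Y$ be the norm given by Theorem \ref{type}. For $0\le s\le1$, let $X_s$ be $X$ with the norm $(1-s)\Vert\cdot\Vert+s\Vert\cdot\Vert_Y$. By \eqref{distance}, the function $s\mapsto\ccc(X_s)$ is continuous. It equals $1$ at $s=0$ by Lemma \ref{endpoint}, and it equals $2$ at $s=1$. This proves item (2) of Theorem \ref{algebras}.

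The space $\ell_1$ and all renormings of $c_0$ have an unconditional basis. So every number in $[1,2]\cup\{e\}$ is the constant of a space with the Gordon--Lewis property, which is the last assertion of Theorem \ref{main}.
\end{proof}

The intermediate values can also be realized by explicit norms.

\begin{cor}
For $1\le t\le2$, the space $\mathcal L(\ell_2)$ with the norm $\max\{w(T),\Vert T\Vert/t\}$ has polarization constant $t$. In particular, the constant of the numerical radius norm is $2$.
\end{cor}

\begin{proof}
This norm lies between $\Vert T\Vert/t$ and $\Vert T\Vert$, so the constant is at most $t$ by \eqref{distance} and Lemma \ref{endpoint}. Regard $\mathcal H_k$ as a subspace of $\ell_2$, extend the $N_j$ by zero, and define $Q_k$ on $\mathcal L(\ell_2)$ by the same formula as before. As in Lemma \ref{nilpotent}, the operators $tN_j$ are unit vectors for the new norm, $Q_k$ has norm at most $2$, and $\pol Q_k(tN_1,\dots,tN_k)=t^k$. Hence the constant is at least $t$.
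\end{proof}

\begin{rem}\label{disc}
Proposition \ref{key} cannot establish the gap for all Banach spaces. The dual of the disc algebra $A(\mathbb D)$ has cotype $2$ by Bourgain's theorem \cite{Bou}, and yet $\hhh(k,A(\mathbb D))\ge k/2$. To see this, use \eqref{dual} with the Riesz products
$$\phi(g)(f)=\int_\zT f(\lambda)\prod_{j=1}^k\big(1+\re(g_j\lambda^{3^j})\big)\,d\lambda.$$
This function is admissible, because $\lambda^{3^j}\prod_{l<j}(1+\re(g_l\lambda^{3^l}))$ has only positive frequencies, and $\phi_j(f)=\widehat f(3^j)/2$. We do not know whether a renorming of the disc algebra, or any other complex Banach space, has polarization constant in $(2,e)$.
\end{rem}

\end{document}
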